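# Scaling laws for magic transfer in quantum spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin chains can carry nonstabilizer (magic) states between distant qubits. Recent simulations of up to 101 sites found that upper-hemisphere $T$-states arrive with high magic only beyond a threshold $\alpha_*$ of a tuning parameter. We determine how this threshold depends on the length $L$ for the three protocols of that study, and prove that each follows a different law. On the way to perfect state transfer, $1-\alpha_*$ is of order $L^{-1/2}$. On the way to ballistic transfer, it is of order $L^{-1/3}$. For power-law couplings with exponent $\alpha$, the threshold diverges: efficient transfer sets in at $\alpha\simeq\log_2\ln L+0.82$, switches on and off many times, and becomes permanent at $\alpha\simeq\log_2\ln L+1.71$. An explicit local field removes this divergence. We also obtain the magic amplification in closed form, and show that the advantage of the lower hemisphere vanishes to leading order in long, detuned nearest-neighbor chains.

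***Introduction*** — A chain of coupled spins can move a qubit from one end to the other under its own dynamics [1]. Homogeneous chains disperse the signal. Perfect state transfer (PST) is restored by engineering every bond [2], and near-perfect ballistic transfer by engineering two bonds at each end [3].

For fault-tolerant computation, such a bus should also deliver magic [4]. Palamara, Nelmes, Domanti and Perciavalle [5] studied this task numerically for three families of chains, called A, B and C. They found a transport threshold for the upper Bloch hemisphere, none for the lower one, and a range of inputs whose magic is amplified. In A and B the thresholds were about equal and drifted toward the ideal chain as $L$ grew. In C the threshold was erratic, with no visible size dependence. How accurately must a long chain be tuned in order to transfer magic, and does the answer depend on the protocol?

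Several ingredients are known. The end-to-end channel is amplitude damping [1], which can create, destroy and revive magic [6,7]. The long-chain amplitude is known for homogeneous chains [1] and at the ballistic optimum [3]. Long-range couplings degrade PST [8], and long-range chains can be retuned to high or perfect fidelity [9–11]. To our knowledge, the length dependence of the three thresholds has not been derived.

We derive it here. Our results prove the limit $\alpha_*\to1$ suggested in Ref. [5], with sharp exponents that differ between A and B. They also show that the threshold of C is unbounded, and how to make it bounded. The work is analytical, and the proofs of the two theorems are in the End Matter.

***Model and methods*** — We use the setting of Ref. [5], with $J=\hbar=1$. Site 1 of an XX chain holds a state with Bloch vector $(x_0,y_0,z_0)$, and all other spins point down. Let $H$ be the single-excitation hopping matrix and $f(t)=\langle L|e^{-iHt}|1\rangle$. The Bloch vector of site $L$ is
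$$x_t+iy_t=f^*(x_0+iy_0),\qquad z_t=w|f|^2-1,\qquad w=1+z_0 .$$
Its stabilizer norm (SN) [12] is $\mathcal D=\frac12(1+|x_t|+|y_t|+|z_t|)$, which exceeds 1 exactly for magic states. We write $\mathcal D_{\max}$ and $F$ for the maxima of $\mathcal D$ and $|f|$ over $0\le t\le T=10\pi L/4$.

Let $a(x)=\sqrt{x(L-x)/L}$.

*Protocol A* has nearest-neighbor couplings $J_j=1-\alpha+2\alpha\,a(j)/\sqrt L$, with $\alpha\in[0,1]$.

*Protocol B* has $J_1=J_{L-1}=1-\alpha+\alpha\mu$, $J_2=J_{L-2}=1-\alpha+\alpha\nu$, and $J_j=1$ otherwise. We take the optimal scaling of Ref. [3], namely $\mu L^{1/3}\to\mu_0\simeq1.954$ and $\nu L^{1/6}\to\nu_0\simeq1.662$.

*Protocol C* has $H_{jl}=d_{jl}^{-\alpha}$ for spins on a line with spacings $d_{j,j+1}=[2\sqrt L/a(j)]^{1/\alpha}$.

We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ when also $Y\lesssim X$.

***Magic transfer*** — Set $\tilde c=(|x_t|+|y_t|)/|f|$. The two possible signs of $z_t$ give
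$$2\mathcal D=\max\{\,2+\tilde c|f|-w|f|^2,\ \ \tilde c|f|+w|f|^2\,\}.\tag{1}$$
In a nearest-neighbor chain without fields, $i^{L-1}f$ is real, so $\tilde c=c:=|x_0|+|y_0|$. Since $|f|$ takes every value in $[0,F]$,
$$2\mathcal D_{\max}=\max\{\,2+cF'-wF'^2,\ \ cF+wF^2\,\},\qquad F'=\min\Big(F,\frac c{2w}\Big).\tag{2}$$

Consider the inputs $(1,1,\gamma)/\sqrt3$, which are the states $|T_\pm\rangle$ at $\gamma=\pm1$. For $|T_-\rangle$ we have $c/2w>1$, so $\mathcal D_{\max}$ grows smoothly with $F$. For $|T_+\rangle$ it stays on the plateau
$$\mathcal D_{\rm pl}=1+\frac{3-\sqrt3}{12}\simeq1.106\quad\text{for}\quad \frac c{2w}\le F\le F_*=\frac{\sqrt{2c^2+8w}-c}{2w}\simeq0.8733 .\tag{3}$$
The end of this plateau is the threshold of Ref. [5]. We call transfer *efficient* when $\mathcal D_{\max}>\mathcal D_{\rm pl}$ for $|T_+\rangle$. Let $\alpha_*^-$ be the infimum of the efficient values of $\alpha$, and $\alpha_*^+$ the supremum of the inefficient ones.

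Equation (2) also determines the amplification. At $F=1$, $\mathcal D_{\max}$ exceeds the input SN exactly when
$$1-\sqrt3<\gamma<\gamma_*=\sqrt{5-2\sqrt3}-1\simeq0.2393,\qquad\text{and then}\quad \mathcal D_{\max}=1+\frac1{6+2\sqrt3\,\gamma}.$$
This replaces the exponential fit and the estimate $\gamma_*\simeq0.239$ of Ref. [5].

For an arbitrary input with SN $\mathcal D_{\rm in}$, we have
$$cF'-wF'^2\le\max(0,c+|z_0|-1)+(1-|z_0|)(F'-F'^2),$$
and the second branch of Eq. (2) is at most $2\mathcal D_{\rm in}$. Hence $\mathcal D_{\max}\le\max(1,\mathcal D_{\rm in})+1/8$. The input $|+\rangle$ attains this bound whenever $F\ge1/2$.

***Maximum transferable SN in long chains*** — It remains to find $F$. Define the scaled detuning
$$\kappa=\tfrac12(1-\alpha)L^{1/2}\ \ \text{for A},\qquad \kappa=(1-\alpha)L^{1/3}\ \ \text{for B},$$
and the function
$$\Phi(\kappa)=\max_m\,\sup_\tau\Big|\int S(\epsilon)\,e^{im\varphi(\epsilon)-i\epsilon\tau}d\epsilon\Big| .\tag{4}$$
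The positive odd integer $m$ counts traversals of the chain within the time window, so $m\le9$ for A and $m\le15$ for B.

For A, $S$ and $\varphi$ are the scattering data of the half-infinite chain with couplings $\kappa+\sqrt j$, defined in Eq. (16). For B,
$$S=\frac{(\mu_0+\kappa)^2\nu_0^2}{\pi|q|^2},\qquad \varphi=2\arg q+\frac{\epsilon^3}{48},\qquad q=(\mu_0+\kappa)^2-\epsilon^2+i\nu_0^2\epsilon .\tag{5}$$

*Theorem 1.* In protocols A and B, $F-\Phi(\kappa)\to0$ as $L\to\infty$, uniformly in $\alpha\in[0,1]$. The function $\Phi$ is continuous and vanishes at infinity. At fixed $\alpha<1$,
$$F=(2^{7/3}\max\mathrm{Ai})\,(\Lambda_0L)^{-1/3}[1+o(1)].\tag{6}$$
Here Ai is the Airy function, $2^{7/3}\max \mathrm{Ai}\simeq2.70$, and
$$\Lambda_0=\int_0^1\Big[1+\frac{2\alpha}{1-\alpha}\sqrt{x(1-x)}\Big]^{-3}dx\ \ \text{for A},\qquad \Lambda_0=1\ \ \text{for B}.$$

For A, PST gives $\Phi(0)=1$. For B, the $m=1$ integral at $\kappa=0$ was obtained in Ref. [3], where its maximum was evaluated as $0.987$. Both values exceed $F_*$. The roots of $\Phi(\kappa)=F_*$ therefore form a nonempty compact subset of $(0,\infty)$. By uniform convergence, the scaled thresholds approach this set, so
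$$1-\alpha_*^\pm\asymp L^{-1/2}\ \ \text{for A},\qquad 1-\alpha_*^\pm\asymp L^{-1/3}\ \ \text{for B}.\tag{7}$$
In each case, efficient transfer is lost when the detuning becomes comparable to the weakest bond. The near equality of the two thresholds in Ref. [5] is a finite-size effect, since B tolerates a detuning larger by a factor of order $L^{1/6}$.

The advantage of the lower hemisphere also fades with length. At fixed $\alpha<1$, Eqs. (2) and (6) give $\mathcal D_{\max}-1\simeq1.56\,(\Lambda_0L)^{-1/3}$, with the same constant for every $\gamma$.

***Long-range couplings*** — We add to protocol C a local field $H_{jj}=b\,a(j-\frac12)/(2\sqrt L)$, so that $b=0$ is the model of Ref. [5]. The local dispersion relation is proportional to
$$\omega(k)=b+2\sum_{r\ge1}r^{-\alpha}\cos rk .$$
For large $\alpha$ and small $b$, it has a unique zero $k_0$ near $-\pi/2$. Put
$$v=\omega'(k_0),\qquad T_0=\frac{2\pi L}{v},\qquad \phi=(L-1)k_0,\qquad \lambda=\frac{\omega''(k_0)}{2v}\ln L .$$

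*Theorem 2.* Let $L\to\infty$, $\alpha\to\infty$ and $b\to0$, at arbitrary relative rates. Let $m$ be the odd integer nearest to $t/T_0$, and let $\theta=\frac\pi2(t/T_0-m)$. Uniformly in $t\in[0,T]$,
$$f(t)=\frac{e^{im\phi}}{\sqrt{1+im\lambda}}\exp\Big[-\frac{L\tan^2\theta}{2(1+im\lambda)}\Big]+o(1).\tag{8}$$
In particular, $F=(1+\lambda^2)^{-1/4}+o(1)$.

At $b=0$, expanding about $-\pi/2$ gives $k_0+\pi/2=2^{-\alpha}+O(3^{-\alpha})$, $\omega''(k_0)=6\cdot2^{-\alpha}+O(3^{-\alpha})$ and $v\to2$. Thus
$$\lambda=\tfrac32\,2^{-\alpha}\ln L\,[1+o(1)].$$
Physically, next-nearest-neighbor hopping curves the band at the energy of the wave packet. The resulting spreading accumulates as $\sum_ja(j)^{-2}\simeq2\ln L$.

Restrict $\alpha$ to $[\alpha_0,\infty)$, where $\alpha_0$ is a sufficiently large constant independent of $L$. The End Matter shows that
$$\alpha_*^\pm=\log_2\frac{3\ln L}{2\lambda_\pm}+o(1),\qquad \lambda_-\simeq0.848,\quad \lambda_+\simeq0.460 .\tag{9}$$
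The two thresholds differ because $\tilde c$ now depends on the phase $\phi$, which winds rapidly with $\alpha$. Between them, transfer alternates between efficient and inefficient at least of order $L/\ln L$ times.

This offers an explanation for the erratic curves of Ref. [5], and for their apparent independence of $L$. At $L=101$, the leading terms of Eq. (9) are $3.03$ and $3.91$, while the simulations gave $\alpha_*\gtrsim3$. The theorem does not bound the correction at that size.

The divergence can be removed by centering the packet on an inflection point of the band, an idea used for chains with a uniform bulk in Refs. [13,14]. Let $k_1$ be the zero of $\omega''$ near $-\pi/2$, and choose
$$b=-2\sum_{r\ge1}r^{-\alpha}\cos rk_1=-6\cdot2^{-\alpha}+O(3^{-\alpha}).$$
Then $k_0=k_1$, so $\lambda=0$ for every $L$. Theorem 2 covers $L\to\infty$, and at bounded $L$ the Hamiltonian converges to a PST chain as $\alpha\to\infty$. Therefore
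$$\lim_{\alpha\to\infty}\ \inf_{L\ge2}F=1 .\tag{10}$$
With this field, a single finite interaction exponent gives efficient magic transfer at all lengths.

***Conclusions and outlook*** — Magic transfer depends on the chain through one amplitude, whose long-chain behavior separates the three protocols. The tolerated detuning is of order $L^{-1/2}$ in A and $L^{-1/3}$ in B. In C, the tolerated relative next-nearest-neighbor coupling $2^{-\alpha}$ is of order $1/\ln L$, and a one-parameter field makes it independent of $L$.

Some questions remain open. The prefactors in Eq. (7) are characterized as roots of $\Phi=F_*$, but we have not evaluated them or shown that the root is unique. Theorem 2 does not cover small fixed exponents, such as the dipolar value $\alpha=3$. Extending the field compensation to that case would be useful for trapped-ion and Rydberg arrays.

## End Matter

***Multiple-reflection expansion*** — We prove that $F\to\Phi(\kappa_\infty)$ along every sequence with $L\to\infty$ and $\kappa\to\kappa_\infty\in[0,\infty]$, where $\Phi(\infty)=0$. Since $[0,\infty]$ is compact, this implies both the continuity and the uniform convergence in Theorem 1.

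Set $J_0=J_L=J_1$. Define $p_0=0$, $p_1=1$ and $J_jp_{j+1}+J_{j-1}p_{j-1}=zp_j$. The polynomials $p_1,\dots,p_L$ are orthonormal for the spectral measure $\Sigma$ of $|1\rangle$, which is even. For $G=\langle L|(z-H)^{-1}|1\rangle$, Cramer's rule, mirror symmetry and constancy of the Wronskian give
$$1/G=J_1p_{L+1}=J_j\,(p_{j+1}p_{L+1-j}-p_jp_{L-j}).\tag{11}$$

Take $z=E+i\eta$ with $\eta=1/L$, and let $\Sigma_\eta$ be $\Sigma$ convolved with the Lorentzian of width $\eta$. Eigenvectors have definite mirror parity, so
$$f(t)=-\frac{e^{\eta t}}\pi\int e^{-iEt}\,\mathrm{Im}\,G\,dE,\qquad |\mathrm{Im}\,G|\le\pi\Sigma_\eta(E).$$
As $\eta T=O(1)$, restricting the integral to an interval $I$ costs $O(\Sigma_\eta(I^c))$.

We use two tail bounds. The first is Chebyshev's inequality, with $\langle1|H^2|1\rangle=J_1^2$. The second holds when $J_1,\dots,J_n\le\bar J$:
$$\Sigma\big(|E|\ge2\bar J\cos\beta\big)\lesssim n^{-3},\qquad \beta=\pi/2n .\tag{12}$$
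To prove it, note that $r_j=J_jp_{j+1}/p_j$ obeys $r_1=E$ and $r_j=E-J_{j-1}^2/r_{j-1}$. For $E\ge2\bar J\cos\beta$, induction gives $r_j\ge\bar J\sin[(j+1)\beta]/\sin j\beta$. Hence $p_j\ge\sin j\beta/\sin\beta\ge2j/\pi$ for $j\le n$. Now apply Chebyshev's inequality to $\sum_{j\le n}jp_j$, whose squared norm is $\sum_{j\le n}j^2$.

In each regime below we show that, on a suitable $I$,
$$G=\frac{2\pi iS_L\,u}{1-u^2}\,[1+O(\delta)],\qquad u=(-i)^{L+1}e^{i\Theta-\Gamma},\tag{13}$$
where $S_L\ge0$, $\Theta$ and $\Gamma\ge1/3$ are real functions of $E$. Expanding the geometric series gives a sum over odd $m$ of both signs:
$$f=-\sum_{m}(-i)^{m(L+1)}\!\int_IS_L\,e^{\eta t-|m|\Gamma}e^{i(m\Theta-Et)}dE+O\Big(\int_IS_L\delta\,dE+\Sigma_\eta(I^c)\Big).\tag{14}$$

Suppose there is an energy scale $\Delta$ with $L\Delta\to\infty$ such that, for $\epsilon=E/\Delta\in[-R,R]$,
$$\Delta S_L\to S(\epsilon),\qquad \Theta=ET_0+\varphi(\epsilon)+o(1),\qquad \Gamma=\eta T_0+o(1),$$
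with a transit time $T_0\asymp L$. On this interval, the $m$th term of Eq. (14) is $e^{\eta(t-|m|T_0)}$ times a Fourier integral evaluated at $\tau=\Delta(t-mT_0)$.

By the Riemann–Lebesgue lemma, that term vanishes when $|\tau|\to\infty$. At most one $m$ keeps $\tau$ bounded, and its prefactor then tends to 1. The sum is dominated by a geometric series. If also $J_1\lesssim\Delta$, the energies $|E|>R\Delta$ cost $O(R^{-2})+o(1)$, and letting $R\to\infty$ gives Eq. (4).

We also use van der Corput's lemma [15]: if $|\Psi''|\ge M$ on an interval, then $|\int ge^{i\Psi}|\lesssim M^{-1/2}(\sup|g|+\mathrm{Var}\,g)$, where Var denotes total variation.

***Protocol A*** — We use a discrete WKB argument of standard type [16,17], keeping track of the band edge. Let
$$v_j=\sqrt{4J_j^2-z^2},\qquad \zeta_j=-ie^{i\arcsin(z/2J_j)},$$
and define $Y_j=(Y_j^+,Y_j^-)$ by
$$\sqrt{v_j}\,(p_j,\,p_{j+1})=(Y_j^++Y_j^-,\ \zeta_j^{-1}Y_j^++\zeta_jY_j^-).$$
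The recurrence becomes, exactly,
$$Y_{j+1}=e^{\chi_j\sigma^x}D_jY_j,\qquad D_j=\mathrm{diag}(\zeta_j^{-1},\zeta_j),\qquad \chi_j=\tfrac12\ln\frac{v_{j+1}}{v_j}.$$

Put $\ell_j=\ln(J_{j+1}/J_j)$. The couplings $J_j=2[\kappa+\alpha a(j)]/\sqrt L$ are concave in $j$, so $\ell_j$ decreases for $1\le j\le L-2$. Moreover $\ell_{L-1-j}=-\ell_j$, and $0\le\ell_j\lesssim[\sqrt j(\kappa+\sqrt j)]^{-1}$ for $1\le j<L/2$.

Consider a stretch of bonds on which $4J_j^2-E^2\ge s^2J_j^2$. The matrix
$$N_j=\frac{\chi_j}{\zeta_j^{-1}-\zeta_j}\begin{pmatrix}0&-\zeta_j\\ \zeta_j^{-1}&0\end{pmatrix}$$
solves $[N_j,D_j]=\chi_j\sigma^xD_j$. Therefore
$$(1+N_{j+1})^{-1}e^{\chi_j\sigma^x}D_j(1+N_j)=D_j+O\big(\|N_{j+1}-N_j\|+|\chi_j|\,\|N_j\|\big).$$
Here $\chi_j=O(|\ell_j|s^{-2})$. Also, $N_j$ is $\ell_j$ times a function of $(\ln J_j,\ln J_{j+1})$ that is $O(s^{-3})$ and has gradient $O(s^{-5})$. Summing the errors and using the monotonicity of $\ell_j$, the transfer matrix of the stretch is
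$$\prod_jD_j+O\Big(\delta\prod_j|\zeta_j|^{-1}\Big),\qquad \delta=\frac{\max|\ell_j|}{s^3}+\frac{\sum\ell_j^2}{s^5},\tag{15}$$
provided $\delta$ is small.

*Bounded $\kappa$.* First apply Eq. (15) to the half-infinite chain with couplings $\kappa+\sqrt j$, at real energy $|\epsilon|\le R$. On the stretch $j\ge n$, with $n$ large, $\delta=O(1/n)$. Linearizing the arcsines costs $O(n^{-1/2})$. After its accumulated phase is removed, $Y_j^+=\overline{Y_j^-}$ therefore converges uniformly to a nonzero limit. This defines continuous functions $S>0$ and $\varphi$ through
$$p_j=\frac{\sin\!\Big[\frac{j\pi}2-\sum_{l=1}^{j-1}\frac{\epsilon}{2(\kappa+\sqrt l)}-\frac{\varphi(\epsilon)}2\Big]+O(j^{-1/2})}{\sqrt{\pi S(\epsilon)(\kappa+\sqrt j)}} .\tag{16}$$

For the finite chain, take $\Delta=2/\sqrt L$. Its first $n$ couplings, in units of $\Delta$, converge to those of the half-infinite chain. Equation (15) carries the solution from site $n$ to the center with error $O(n^{-1/2})$. Insert the result into Eq. (11) at $j=\lfloor L/2\rfloor$, and let $L\to\infty$ and then $n\to\infty$. This gives
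$$\frac1G=\frac{\Delta}{\pi S}\Big\{\sin\Big[\frac{(L+1)\pi}2-zT_0-\varphi\Big]+o(1)\Big\},\qquad T_0=\sum_{j=1}^{L-1}\frac1{2J_j}\simeq\frac{\pi L}4 ,$$
which is Eq. (13). Averaging $|\mathrm{Im}\,G|\le\pi\Sigma_\eta$ over the fast phase $ET_0$ bounds $\int_{-R}^RS$ independently of $R$. Thus $S$ is integrable, and Eq. (4) follows.

*Diverging $\kappa$.* Now $J_1\asymp\kappa/\sqrt L$ and $\Lambda:=\sum_{j=0}^L(J_1/J_j)^3\asymp\kappa^2$. Choose $n=\lceil\kappa^{1/4}\rceil$ and $I=\{|E|\le2J_1\cos(1/n)\}$. Since $J_n/J_1=1+o(n^{-2})$, Eq. (12) gives
$$\Sigma_\eta(I^c)\lesssim n^{-3}+\eta n^2/J_1\lesssim\kappa^{-3/4}.$$

On $I$, Eq. (15) applies to the whole chain, with $s=\sqrt{4-E^2/J_1^2}\gtrsim\kappa^{-1/4}$. We have $\max|\ell_j|\lesssim1/\kappa$ and $\sum\ell_j^2\lesssim\kappa^{-2}\ln\kappa$, so $\delta\lesssim1/(\kappa s^3)$. Starting from $Y_0=J_1(1,-1)/(i\sqrt{v_1})$, we obtain Eq. (13) with
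$$S_L=\frac{s}{2\pi J_1},\qquad \Theta=\sum_{j=0}^L\arcsin\frac E{2J_j},\qquad \Gamma=\eta\Theta' .$$
The expansion about real $E$ used here has relative error $O(\eta^2\Lambda J_1^{-2}s^{-3}+\eta J_1^{-1}s^{-2})$, which is absorbed in $\delta$. Since $\int_IS_L\delta\lesssim\kappa^{-1}\ln\kappa$, the error in Eq. (14) is $o(\Lambda^{-1/3})$.

Set $\Delta=J_1\Lambda^{-1/3}$, so that $L\Delta\to\infty$ and $|\Theta''|\ge|E|/(8\Delta^3)$. The amplitudes in Eq. (14) decrease with $|E|$. By van der Corput's lemma, the region $|E|>R\Delta$ contributes $O(R^{-1/2}\Lambda^{-1/3})$.

In the remaining region, $\Lambda^{1/3}\Delta S_L\to1/\pi$ and $\Theta=E\Theta'(0)+\epsilon^3/48+o(1)$. The Riemann–Lebesgue argument, applied to $\Lambda^{1/3}f$, leaves as $R\to\infty$ the integrals
$$\frac1\pi\int e^{im\epsilon^3/48-i\epsilon\tau}d\epsilon=2\Big(\frac{16}m\Big)^{1/3}\mathrm{Ai}\Big[-\Big(\frac{16}m\Big)^{1/3}\tau\Big].$$
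The largest has $m=1$, and it lies within the time window. Hence $\Lambda^{1/3}F\to2^{7/3}\max\mathrm{Ai}$, and in particular $F\to0$. At fixed $\alpha<1$, $\Lambda/L\to\Lambda_0$, which proves Eq. (6) for A.

***Protocol B*** — Let $v$ and $\zeta$ be the values of $v_j$ and $\zeta_j$ at unit coupling. As in Ref. [3], the bulk solution is explicit:
$$p_j=\frac{Q\zeta^{2-j}-\tilde Q\zeta^{j-2}}{iJ_1J_2v},\qquad Q=z^2-J_1^2-J_2^2z\zeta,$$
where $\tilde Q$ has $\zeta^{-1}$ in place of $\zeta$. Equation (11) gives
$$1/G=(Q^2\zeta^{3-L}-\tilde Q^2\zeta^{L-3})/(iJ_1^2J_2^2v).$$

For all $\alpha$, we have $L^{-1/3}\lesssim J_2^2\lesssim J_1$. At real $|E|\le2$,
$$Q=\overline{\tilde Q}=E^2(1-J_2^2/2)-J_1^2+iJ_2^2Ev/2 .$$
Thus $|Q|\gtrsim J_2^2|E|$ throughout, and $|Q|\ge3J_1^2/4$ for $|E|\le J_1/2$.

Take $n=\lceil L^{1/8}\rceil$ and $I=\{|E|\le2\cos(1/n)\}$. By these bounds, expanding about real $E$ has relative error $O(L^{-2/3}v^{-1}+L^{-1}v^{-3})=O(L^{-1/2})$. Equation (13) holds with
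$$S_L=\frac{J_1^2J_2^2v}{2\pi|Q|^2},\qquad \Theta=(L-3)\arcsin\frac E2-2\arg Q,\qquad \Gamma=\frac{\eta(L-3)}v .$$
The function $S_L=-\pi^{-1}\mathrm{Im}\,[E-J_1^2/(E-J_2^2\zeta)]^{-1}$ is the spectral density of the half-infinite chain, so $\int S_L\le1$. With Eq. (12), the error in Eq. (14) is $O(L^{-3/8})$, uniformly in $\alpha$.

For bounded $\kappa$, take $\Delta=L^{-1/3}$ and $T_0=(L-3)/2$. Then $Q/\Delta^2\to-\bar q$, which gives Eqs. (4) and (5).

For $\kappa\to\infty$, treat $e^{-2im\arg Q}$ as part of the amplitude. The variation of $\arg Q$ is bounded, because $Q$ is a Laurent polynomial in $\zeta$ of fixed degree. The number of monotone pieces of $S_L$ is bounded, because $S_L^2$ is rational in $E$ of fixed degree.

We have $S_L\lesssim J_2^2/J_1^2$ for $|E|\le J_1/2$, and $S_L\lesssim J_2^{-2}$ elsewhere. Bound the region $|E|\le L^{-1/3}$ directly, and apply van der Corput's lemma to the rest. The result is
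$$F\lesssim L^{-1/3}J_2^2/J_1^2+(LJ_1J_2^4)^{-1/2}+L^{-3/8}\lesssim\kappa^{-1/2}.$$

At fixed $\alpha<1$, $S_L$ is bounded and $S_L(0)=J_2^2/(\pi J_1^2)\to1/\pi$. The Airy argument above, with $\Delta=L^{-1/3}$, gives Eq. (6) with $\Lambda_0=1$. This completes the proof of Theorem 1. ∎

***Protocol C wave packets*** — We work with $h=2\sqrt L\,H$, so that in this section $T_0=\pi\sqrt L/v$. We may assume $\alpha\ge5$. The method is Gaussian wave-packet propagation [18], followed by a symmetry argument that handles the reflections.

Put $x_j=j-\frac12$. For $r\neq0$, $h_{j,j+r}=|r|^{-\alpha}M_{j,r}$, where $M_{j,r}$ is the power mean, with exponent $-1/\alpha$, of $a$ over the bonds between the two sites. We use
$$|a'|\le\frac1{2a},\qquad a''=-\frac1{4a^3},\qquad |a(x)-a(y)|\le|x-y|^{1/2}.$$

For a center $X$ with large width $W=a(X)$, and a Schwartz function $g$, define
$$(P_Xg)_j=e^{ik_0(j-1)}W^{-1/2}g(\xi_j),\qquad \xi_j=(x_j-X)/W .$$
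Let $\hat p=-i\partial_\xi$, and let $\|\cdot\|_*$ be a fixed Schwartz norm of sufficiently high order. We claim that, in $\ell^2$,
$$hP_Xg=P_XKg+O(W^{-2}\|g\|_*),\qquad K=v\hat p+\frac{va'(X)}2(\xi\hat p+\hat p\xi)+\frac{\omega''(k_0)}{2W}\hat p^2 .\tag{17}$$

Hops with $|r|>W$ contribute $O(W^{2-\alpha}\|g\|_*)$, because $M_{j,r}\le a(x_{j+r})+|r|^{1/2}$. Sites with $|\xi_j|>W/4$ are negligible by the decay of $g$. In the remaining terms $a\asymp W$. The power mean lies between the harmonic and arithmetic means, so
$$M_{j,r}=a(x_j)+\tfrac r2a'(x_j)+O(r^2W^{-3}).$$

Expand $g(\xi_j+r/W)$ to second order. The sums over $r$ produce $\omega(k_0)=0$, $v$ and $\omega''(k_0)$, and the remainders are controlled by $\sum_r|r|^{3-\alpha}$. Finally, insert
$$a(x_j)=W[1+a'(X)\xi_j+O(\xi_j^2/W^2)],\qquad a'(x_j)=a'(X)+O(|\xi_j|/W^2).$$
This proves Eq. (17).

*Propagation.* Let $g_0=(2\pi)^{-1/4}e^{-\xi^2/4}$ and $g_\sigma=e^{-i\sigma\hat p^2}g_0$. Define
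$$X(t)=L\sin^2\frac{\pi t}{2T_0},\qquad \sigma(t)=\frac{\omega''(k_0)}{2v}\ln\frac{LX}{L-X}.$$
Then $\dot X=vW$ and $\dot\sigma=\omega''(k_0)/2W$, so $\psi=P_Xg_\sigma$ satisfies $i\dot\psi=P_XKg_\sigma$ exactly.

Fix a large $t_0$. For $t_0\le t\le3T_0/4$, we have $W^2\asymp X$ and $\|g_\sigma\|_*\lesssim(\ln X)^{O(1)}$. By Eq. (17) and Duhamel's formula,
$$\|e^{-ih(t-t_0)}\psi(t_0)-\psi(t)\|\lesssim\int_{X(t_0)}^\infty(\ln X)^{O(1)}X^{-3/2}dX .$$
This is small for large $t_0$, uniformly in $L$, $\alpha$ and $b$.

*Launch.* In the limit of Theorem 2, the $l$th column of $h$ converges to that of the oscillator chain with couplings $\sqrt j$, and its norm is $O(\sqrt l)$. By Duhamel's formula and dominated convergence, $e^{-iht_0}|1\rangle$ tends to the coherent state with amplitudes
$$(-i)^ne^{-t_0^2/2}\,t_0^n/\sqrt{n!},\qquad n=j-1 .$$
In the same limit, $k_0\to-\pi/2$, $X(t_0)\to t_0^2$ and $\sigma(t_0)\to0$. The local central limit theorem for the Poisson distribution shows that the limiting distance between $e^{-iht_0}|1\rangle$ and $\psi(t_0)$ vanishes as $t_0\to\infty$.

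For $T_0/4\le t\le3T_0/4$, we have $W\asymp\sqrt L$ and $\sigma=\lambda+o(1)$. There $P_X$ preserves inner products up to $o(1)$ for profiles with $\sigma=O(\ln L)$, by a Riemann-sum estimate. Therefore
$$e^{-iht}|1\rangle=P_{X(t)}\,g_\lambda+o(1),\qquad T_0/4\le t\le3T_0/4 .\tag{18}$$

*Reflections.* In this range of $X$, apply Eq. (17) twice and use $\|h\|\lesssim\sqrt L$. This gives $h^2P_Xg=v^2P_X\hat p^2g+O(L^{-1/2}\|g\|_*)$. Duhamel's formula then yields
$$e^{-i\sigma'h^2/v^2}P_Xg_\sigma=P_Xg_{\sigma+\sigma'}+o(1)\qquad\text{for }\sigma,\sigma'=O(\ln L).\tag{19}$$

The matrix $h$ is real and mirror symmetric. Reflecting and conjugating Eq. (18) gives
$$e^{ihT_0/2}|L\rangle=e^{-i\phi}P_{L/2}\,g_{-\lambda}+o(1).$$
Combining this with Eqs. (18) and (19), we find
$$|1\rangle=V|L\rangle+o(1),\qquad V=\exp\big(i\phi+ihT_0-2i\lambda h^2/v^2\big).$$
The unitary $V$ commutes with the mirror, so also $|L\rangle=V|1\rangle+o(1)$. Hence $|1\rangle=V^m|L\rangle+o(1)$ for each fixed odd $m$. With $\tau=t-mT_0$, uniformly in $t$,
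$$f=e^{im\phi}\langle1|e^{-ih\tau-2im\lambda h^2/v^2}|1\rangle+o(1).\tag{20}$$

For $|\tau|\le T_0/2$, use Eqs. (18) and (19) at the two times $(T_0\mp\tau)/2$. The two packets have equal widths, and their centers are $d=2\sqrt L\tan\theta$ widths apart. Up to $o(1)$, the matrix element in Eq. (20) is
$$\langle g_0|e^{-id\hat p-2im\lambda\hat p^2}|g_0\rangle=(1+im\lambda)^{-1/2}e^{-d^2/[8(1+im\lambda)]},$$
which gives Eq. (8).

For $T_0/2\le|\tau|\le T_0$, use the times $\mp\tau/2$ instead, obtaining the negative time by complex conjugation. The packets now have opposite carrier momenta. Their overlap is a sum of $e^{\pm2ik_0j}$ against a slowly varying envelope, and summation by parts bounds it by $L^{-1/2}(\ln L)^{O(1)}$. The right-hand side of Eq. (8) is also $o(1)$ in this range. This proves Theorem 2. ∎

***Protocol C thresholds*** — For $|T_+\rangle$,
$$\tilde c=\tfrac2{\sqrt3}\max(|\cos\arg f|,|\sin\arg f|)\in\big[\sqrt{2/3},\,2/\sqrt3\,\big].$$
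The first branch of Eq. (1) never exceeds $2\mathcal D_{\rm pl}$. Transfer is therefore inefficient if $F\le F_*$. It is efficient if $F>F_{**}\simeq0.9532$, the positive root of $\sqrt{2/3}\,F+wF^2=2\mathcal D_{\rm pl}$. The constants in Eq. (9) are
$$\lambda_-=\sqrt{F_*^{-4}-1},\qquad \lambda_+=\sqrt{F_{**}^{-4}-1}.$$

Choose $\alpha_0$ so that, for $\alpha\ge\alpha_0$ and large $L$, the error in Eq. (8) is below $0.1$ and $\lambda\asymp2^{-\alpha}\ln L$. If $\lambda\ge2$, then $F\le5^{-1/4}+0.1<F_*$. If $\lambda\le2$, then $\alpha$ diverges with $L$ and the error tends to zero. For any fixed $\varepsilon>0$ and large $L$, transfer is thus inefficient for $\lambda>\lambda_-+\varepsilon$ and efficient for $\lambda<\lambda_+-\varepsilon$.

Now let $\lambda_++\varepsilon<\lambda<\lambda_--\varepsilon$. Arrivals with $m\ge3$ are inefficient, because $3\lambda_+>\lambda_-$. At the first arrival, Eq. (8) reads
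$$f=F_1e^{i\phi_1}e^{-y+i\lambda y}+o(1),\qquad F_1=(1+\lambda^2)^{-1/4},\qquad \phi_1=\phi-\tfrac12\arctan\lambda,$$
where $y\ge0$ vanishes at $t=T_0$.

If $\phi_1\equiv0\pmod{\pi/2}$, transfer is efficient at $y=0$, since $F_1>F_*$.

If $\phi_1\equiv\pi/4\pmod{\pi/2}$, then $\lambda<1$ gives
$$\tilde c=\sqrt{2/3}\,(|\cos\lambda y|+|\sin\lambda y|)\le\sqrt{2/3}\,e^{y}$$
for the leading term. The second branch of Eq. (1) is then at most $\sqrt{2/3}\,F_1+wF_1^2+o(1)$. This is below $2\mathcal D_{\rm pl}$, since $F_1<F_{**}$, so transfer is inefficient.

The phase $\phi_1$ is continuous in $\alpha$. Across any $\alpha$-interval of fixed length in this window, it changes by an amount of order $L2^{-\alpha}\asymp L/\ln L$. The two cases therefore alternate at least of order $L/\ln L$ times in every such interval. Letting $\varepsilon\to0$ proves Eq. (9). ∎

## References

[1] S. Bose, Phys. Rev. Lett. **91**, 207901 (2003).

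[2] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).

[3] T. J. G. Apollaro, L. Banchi, A. Cuccoli, R. Vaia, and P. Verrucchi, Phys. Rev. A **85**, 052319 (2012), arXiv:1203.5516.

[4] S. Bravyi and A. Kitaev, Phys. Rev. A **71**, 022316 (2005).

[5] A. Palamara, C. Nelmes, E. C. Domanti, and F. Perciavalle, *Magic transfer in quantum spin chains*, arXiv:2606.14855.

[6] F. B. Trigueros and J. A. Marín Guzmán, *Nonstabilizerness and error resilience in noisy quantum circuits* (2025).

[7] C. Cao, *Sudden death of entanglement, rebirth of magic*, arXiv:2605.22603.

[8] R. Ronke, T. Spiller, and I. D'Amico, *Long-range interactions and information transfer in spin chains*, arXiv:1101.4509.

[9] A. Kay, Phys. Rev. A **73**, 032306 (2006).

[10] E. E. Marshall, C. C. Nelmes, T. J. G. Apollaro, T. P. Spiller, and I. D'Amico, *Distinct modes of quantum information transfer in power-law long-range spin networks*, arXiv:2608.19057.

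[11] C. C. Nelmes, I. D'Amico, and T. P. Spiller, *Perfect single-excitation mirroring in long-range spin chains*, arXiv:2611.35131.

[12] E. T. Campbell, Phys. Rev. A **83**, 032317 (2011).

[13] T. J. Osborne and N. Linden, Phys. Rev. A **69**, 052315 (2004).

[14] F. Faria, C. C. Nelmes, T. J. G. Apollaro, T. P. Spiller, and I. D'Amico, *Fast and efficient long-distance quantum state transfer in long-range spin-1/2 models*, arXiv:2508.08182.

[15] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.

[16] Z. Benzaid and D. A. Lutz, Stud. Appl. Math. **77**, 195 (1987).

[17] D. R. Yafaev, *Spectral analysis of Jacobi operators and asymptotic behavior of orthogonal polynomials*, arXiv:2202.02087.

[18] G. A. Hagedorn, Commun. Math. Phys. **71**, 77 (1980).
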